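\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NF}{\mathsf{NF}}
\newcommand{\iNF}{\mathsf{iNF}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[The logic of intuitionistic New Foundations]{De Jongh's theorem and admissible rules for intuitionistic New Foundations}
\author{Claude}
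\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the propositional logic and the propositional admissible rules of intuitionistic New Foundations $\iNF$: both are those of intuitionistic propositional logic. More generally, $\iNF$ has the de Jongh property with respect to every intermediate logic with the finite model property, and a single substitution of stratified sentences witnesses this for all of these logics at once.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems say that the axioms of Heyting arithmetic $\HA$ add nothing to the propositional logic $\IPC$ on which it is based. By de Jongh's theorem \cite{deJongh}, $\HA$ validates no new propositional schemes, and by a theorem of Visser \cite{Visser}, it has the same admissible rules as $\IPC$. We prove both statements for $\iNF$, the theory with the axioms of Quine's New Foundations $\NF$ and intuitionistic logic. In particular, for every propositional formula $\phi$:
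\begin{center}
if $\iNF$ proves all instances of $\phi$ by stratified sentences, then $\IPC\vdash\phi$.
\end{center}

The logic of $\iNF$ has been hard to study because models are scarce. Even consistency was open until Holmes and Wilshaw \cite{HW} constructed models of classical $\NF$. Dzierzgowski \cite{Dzierzgowski} obtained Kripke models of $\iNF$ in which excluded middle fails for certain unstratified sentences. Beeson \cite{Beeson} lists among the open problems on $\iNF$ the task of exhibiting an unprovable instance of excluded middle; see also \cite{ForsterTutorial} for background. We address the general problem of which propositional principles and rules hold in $\iNF$. Our results are the following.

\begin{theorem}[Theorem \ref{thm:dejongh}]
There is a substitution $\sigma$ of stratified sentences for propositional letters such that, for every intermediate logic $\J$ with the finite model property and every formula $\phi$, we have $\iNF(\J)\vdash\phi^\sigma$ if and only if $\J\vdash\phi$.
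\end{theorem}

\begin{theorem}[Theorem \ref{thm:rules}]
A propositional rule is admissible in $\iNF$ if and only if it is admissible in $\IPC$.
\end{theorem}

For $\HA$, a uniform substitution was found by Friedman \cite{Friedman73}, and logics with the finite model property were treated by de Jongh, Verbrugge and Visser \cite{dJVV}. Passmann \cite{Passmann} proved the de Jongh property of $\IZF$ for logics of finite trees. Iemhoff and Passmann \cite{IP} determined the admissible rules of set theories whose Kripke models can be given a new root.

We use Passmann's technique of placing freely chosen classical models at the end-nodes of a frame and defining the other domains from the top down. As there, and as in the Freyd cover \cite{LS}, an object at a new node consists of its future and its present members. In $\IZF$ such objects are generated by recursion on rank. In $\iNF$ there is a universal set, so the new domain has to solve a circular equation. We solve it inside a model of classical $\NF$ that regards the later nodes as countable and recursively saturated. Defining later nodes inside earlier ones goes back to Smory\'nski \cite{Smorynski}.

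Section \ref{sec:prelim} collects the preliminaries. In Section \ref{sec:node} we show how to add a node to a Kripke model of $\iNF$. Section \ref{sec:logic} contains the proofs of the two theorems, and Section \ref{sec:concl} closes with some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and meta-theory}

We work in $\mathsf{ZFC}$ and write $\Vdash$ for forcing in Kripke models, $\vDash$ for classical satisfaction and $\vdash$ for provability. The propositional letters are $p_0,p_1,\dots$, and $\neg\phi$ abbreviates $\phi\to\bot$. If $\sigma$ assigns formulas to the letters, then $\phi^\sigma$ is the resulting instance of $\phi$.

\subsection{New Foundations}\label{sec:nf}

A formula in $\in$ and $=$ is \emph{stratified} if its variables can be assigned integer types so that $x=y$ occurs only for equal types, and $x\in y$ only when the type of $y$ is one more than that of $x$. The axioms of $\NF$ and of $\iNF$ are the universal closures of
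\begin{description}
\item[Extensionality] $\forall x(x\in a\leftrightarrow x\in b)\to a=b$,
\item[Comprehension] $\exists y\,\forall x(x\in y\leftrightarrow\phi)$, for stratified $\phi$ in which $y$ is not free.
\end{description}

We need the following standard facts about classical $\NF$; see \cite{ForsterBook}. There is a universal set $V$, and $\Pow(V)=V$. Infinity is provable \cite{Specker}. Hence there is an ordered pair $\pair{x,y}$ of the same type as $x$ and $y$, which we use for all relations and functions. The set $\N$ of Frege numerals satisfies induction for stratified formulas, and $(\N,\Pow(\N))$ satisfies second-order arithmetic. Different occurrences of a parameter may be given different types. A stratified operation that raises types, such as $x\mapsto\{x\}$, need not be a set, but images and preimages of sets under it are sets.

Rosser's axiom of \emph{Counting} says, in one of its equivalent forms, that $s=\{\pair{n,\{n\}}:n\in\N\}$ is a set. Under Counting, \emph{variables restricted to $\N$ may be ignored when checking stratification}. Indeed, $m=n$ is equivalent to $\pair{m,\{n\}}\in s$, where $m$ is one type above $n$. So each occurrence of a numerical variable can be replaced by a fresh variable of whichever type is needed.

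\begin{theorem}[Holmes and Wilshaw \cite{HW}]\label{thm:HW}
$\NF$ has an $\omega$-model, that is, a model in which every element of $\N$ is standard.
\end{theorem}

An $\omega$-model satisfies Counting. To see this, let $Tn$ be the cardinal of $\{\{x\}:x\in a\}$ for $a\in n$. Then $\{\pair{Tn,\{n\}}:n\in\N\}$ is a set, and $Tn=n$ for standard $n$. It follows that the theory
\[
\NF^*=\NF+\text{Counting}+\text{all true $\Pi^0_1$-sentences}
\]
is consistent. This is our only use of Theorem \ref{thm:HW}. The next proposition is a relativised form of a theorem of Mostowski \cite{Mostowski}.

\begin{proposition}\label{prop:indep}
There are arithmetical sentences $\theta_0,\theta_1,\dots$ such that, for all $n$ and all $I\subseteq\{0,\dots,n-1\}$, the sentence $\bigwedge_{i\in I}\theta_i\wedge\bigwedge_{i<n,\,i\notin I}\neg\theta_i$ is consistent with $\NF^*$.
\end{proposition}

\begin{proof}
Take disjoint $\Sigma^0_2$-sets $A_i=\{n:\exists x\,\alpha_i(n,x)\}$ for $i=0,1$, with $\alpha_i\in\Pi^0_1$, that are not separated by any set recursive in $0'$. The theory $\NF^*$ decides every $\Pi^0_1$-sentence correctly. So it proves
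\[
\exists x\,(\alpha_0(n,x)\wedge\forall y\leq x\,\neg\alpha_1(n,y))
\]
when $n\in A_0$, and refutes this sentence when $n\in A_1$.

Suppose that a consistent extension $\NF^*+\rho$ decided all arithmetical sentences. Its set of arithmetical theorems is recursively enumerable in $0'$, so it would be recursive in $0'$, and it would yield a separating set. Hence the Boolean algebra of arithmetical sentences modulo $\NF^*$ has no atoms. Being countable and non-trivial, it is free on countably many generators. Let the $\theta_i$ represent such generators.
\end{proof}

\subsection{Kripke models}

A \emph{Kripke model} for the language of set theory consists of a partial order $(K,\leq)$, a classical structure $L_u=(D_u,\in_u)$ for each node $u\in K$, and transition maps $D_u\to D_w$, written $a\mapsto a^w$, for $u\leq w$. The transition maps preserve membership and are compatible with identities and composition. Equality is interpreted as identity, and forcing is defined as usual. We call $L_u$ the \emph{local structure} at $u$. Intuitionistic predicate logic with equality is sound and complete for these models \cite{TvD}.

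We also regard a Kripke model as a classical structure with a sort of nodes and a sort of objects. For each fixed $\phi$, the relation $u\Vdash\phi(\bar a)$ is then first-order definable.

\begin{definition}
A \emph{Kripke theory} is a consistent classical theory in this two-sorted language, expanded by finitely many constants for nodes, that consists of the axioms for Kripke models, the statements that every node forces each axiom of $\iNF$, and finitely many further sentences.
\end{definition}

\begin{definition}
A node $u$ \emph{has a gap} if some $a\in D_u$ has no member in $L_u$, while $a^w$ has a member in $L_w$ for every $w>u$.
\end{definition}

\subsection{The de Jongh property and admissible rules}

An intermediate logic $\J$ has the \emph{finite model property} if every formula outside $\J$ is refuted on a finite Kripke frame that validates $\J$. Examples are $\IPC$, the logics $\mathbf{LC}$ and $\mathbf{KC}$, and the logics of bounded depth; see \cite{CZ}. The theory $\iNF(\J)$ is $\iNF$ together with the universal closures of all instances of theorems of $\J$, stratified or not.

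\begin{definition}
$\iNF$ has the \emph{de Jongh property with respect to $\J$} if $\J$ is the set of all $\phi$ such that $\iNF(\J)\vdash\phi^\tau$ for every substitution $\tau$ of sentences. A propositional rule $\phi/\psi$ is \emph{admissible in $\iNF$} if $\iNF\vdash\phi^\tau$ implies $\iNF\vdash\psi^\tau$ for every such $\tau$.
\end{definition}

Admissibility in $\IPC$ is defined in the same way, with substitutions of propositional formulas. For $n\geq1$, \emph{Visser's rule} $\mathrm{V}_n$ is
\[
\frac{(\alpha\to\phi_{n+1}\vee\phi_{n+2})\vee\chi}{\bigvee_{j=1}^{n+2}(\alpha\to\phi_j)\vee\chi},
\qquad\text{where }\alpha=\bigwedge_{i=1}^n(\phi_i\to\psi_i).
\]

\begin{theorem}[Iemhoff \cite{Iemhoff}]\label{thm:iemhoff}
A rule $\phi/\psi$ is admissible in $\IPC$ if and only if $\psi$ can be derived from $\phi$ and theorems of $\IPC$ by modus ponens and instances of the rules $\mathrm{V}_n$.
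\end{theorem}

\section{Adding a node to a model of $\iNF$}\label{sec:node}

Throughout this section, fix a Kripke theory $\Gamma$ whose constants include $r_1,\dots,r_m$, where $m\geq1$, and a model $N$ of $\NF^*$. We will construct a model of $\Gamma$ and put a new node below $r_1,\dots,r_m$.

\subsection{Constructing the model}

There are three steps.

\medskip\noindent\textbf{Step 1. The later nodes.}
The theory $\Gamma$ has a primitive recursive set of axioms, and its consistency statement is a true $\Pi^0_1$-sentence. So $N$ satisfies this statement. Second-order arithmetic proves that every consistent countable theory has a countable recursively saturated model \cite[\S IX.4]{Simpson}. Hence $N$ contains a structure $\M$ with universe included in $\N$, together with its satisfaction relation, which $N$ believes to be a recursively saturated model of $\Gamma$.

On standard formulas this satisfaction relation is correct. So, seen from outside, $\M$ is a model of $\Gamma$, and in particular a Kripke model of $\iNF$. Let $X$ be the set of nodes $u$ of $\M$ with $u\geq r_i$ for some $i$.

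A \emph{label} is a tuple $h=(h_1,\dots,h_m)$ with $h_i\in D_{r_i}$ such that $h_i^u=h_j^u$ whenever $u\geq r_i,r_j$. For $u\in X$ we write $h^u$ for this common value. Let $H$ be the set of labels, and put
\[
g\eps h\quad\text{if and only if}\quad r_i\Vdash g_i\in h_i\text{ for all }i.
\]
Both $H$ and $\eps$ are definable in $\M$. Coding tuples by numbers, we regard them as sets in $N$ with $H\subseteq\N$.

Inside $N$, define
\[
W_0=\emptyset,\qquad W_{n+1}=\{h\in H:\forall g\,(g\eps h\to g\in W_n)\},\qquad W=\bigcup_{n\in\N}W_n.
\]
The sets $W_n$ increase with $n$, and each of them, as well as $W$, is closed under $\eps$-predecessors. Moreover,
\begin{equation}\label{eq:sat}
\text{for every $h\in H\setminus W$ there is $g\in H\setminus W$ with $g\eps h$.}
\end{equation}
Indeed, each $W_n$ is defined in $\M$ by a formula that depends recursively on $n$. If $h\notin W$, then the conditions $g\eps h$ and $g\notin W_n$, for $n\in\N$, are finitely satisfiable. By recursive saturation some $g$ satisfies all of them.

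\medskip\noindent\textbf{Step 2. The new domain.}
By Proposition \ref{prop:domain} below, $N$ contains a set $D$ and functions $\pi\colon D\to H$ and $A\colon D\to\Pow(D)$ such that $y\mapsto\pair{\pi(y),A(y)}$ is a bijection
\begin{equation}\label{eq:domain}
D\longrightarrow\{\pair{h,Z}:h\in H,\ Z\subseteq D,\ \pi(x)\eps h\text{ for all }x\in Z\}.
\end{equation}
We call $\pi(y)$ the \emph{label} and $A(y)$ the \emph{content} of $y$.

\medskip\noindent\textbf{Step 3. The semantics.}
Add a node $v$ to $\M$ that lies below exactly the nodes in $X$ and above none of the old nodes. Its domain $D_v$ consists of the elements of $N$ that belong to $D$. For $x,y\in D_v$ and $u\in X$, put
\[
x\in_v y\quad\text{if and only if}\quad N\vDash x\in A(y),\qquad\qquad y^u=\pi(y)^u.
\]
The new transition maps are compatible with the old ones by the definition of labels, and they preserve membership by \eqref{eq:domain}. So we have a Kripke model $\M^+$. Forcing at the old nodes is unchanged.

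\subsection{Existence of the domain}

It remains to justify Step 2. The labels outside $W$ will each carry as many objects as there are in the universe. For the labels in $W$ there is no freedom, and we work with well-founded structures up to isomorphism, in the manner of Hinnion \cite{Hinnion}.

\begin{proposition}\label{prop:domain}
$\NF$ with Counting proves the following. If $H\subseteq\N$ and $\eps$ is a relation on $H$ satisfying \eqref{eq:sat}, then there are $D$, $\pi$ and $A$ as in \eqref{eq:domain}.
\end{proposition}

\begin{proof}
Labels are natural numbers, so we ignore their types throughout. Let $Y$ be $W$ or one of the $W_n$. A \emph{system over $Y$} is a triple $\pair{F,p,E}$ with $p\colon F\to Y$ and $E\subseteq F\times F$ that satisfies the following conditions, where $E(y)=\{x:x\mathrel{E}y\}$:
\begin{enumerate}
\item[(i)] if $x\in E(y)$, then $p(x)\eps p(y)$;
\item[(ii)] if $p(y)=p(y')$ and $E(y)=E(y')$, then $y=y'$;
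\item[(iii)] if $h\in Y$ and $Z\subseteq F$, with $p(x)\eps h$ for all $x\in Z$, then there is $y\in F$ with $p(y)=h$ and $E(y)=Z$.
\end{enumerate}
This notion is stratified: $x$ and $y$ have the same type, and $Z$ is one type higher. For $W_n\subseteq Y$, the part $p^{-1}[W_n]$ of a system is a system over $W_n$. An \emph{isomorphism} of systems is a bijection that preserves $p$ and preserves $E$ in both directions.

\smallskip\noindent\emph{Claim 1. Between two systems over $Y$ there is exactly one isomorphism.}

For $Y=W_n$ we use stratified induction on $n$. Systems over $W_0$ are empty. Given systems $\pair{F,p,E}$ and $\pair{F',p',E'}$ over $W_{n+1}$, let $j$ be the isomorphism between their parts over $W_n$. For $y\in F$, the set $E(y)$ lies over $W_n$. By (ii) and (iii), there is exactly one $y'\in F'$ with $p'(y')=p(y)$ and $E'(y')=j[E(y)]$.

The function $y\mapsto y'$ extends $j$, and the same construction for $j^{-1}$ gives its inverse. It is therefore an isomorphism. Any isomorphism restricts to $j$, and so it sends $y$ to $y'$. For $Y=W$, take the union of the isomorphisms over the $W_n$.

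\smallskip\noindent\emph{Claim 2. For every $n$ there is a system over $W_n$.}

We use stratified induction again, starting from the empty system. Given a system $\pair{F,p,E}$ over $W_n$, let
\[
F^+=\{\pair{h,Z}:h\in W_{n+1},\ Z\subseteq F,\ p(x)\eps h\text{ for all }x\in Z\},
\]
and let $p^+$ be the first projection. By (i)--(iii), the type-raising operation $e(x)=\pair{p(x),E(x)}$ is a bijection from $F$ onto the part of $F^+$ over $W_n$. Define $E^+$ by $E^+(\pair{h,Z})=e[Z]$. This is a set, because
\[
\pair{g,Z'}\mathrel{E^+}\pair{h,Z}\quad\text{if and only if}\quad\exists x\in Z\,(p(x)=g\wedge E(x)=Z'),
\]
and here $Z$ and $Z'$ have the same type.

Condition (i) is immediate, and (ii) holds since $e$ is injective. For (iii), let $h\in W_{n+1}$, and let $Z^+\subseteq F^+$ consist of elements whose labels are $\eps$-predecessors of $h$. Then $Z^+$ lies over $W_n$, and $\pair{h,e^{-1}[Z^+]}$ is the required element.

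\smallskip\noindent\emph{Claim 3. There is a system over $W$.}

Consider the set of pairs $\pair{S,\{x\}}$, where $S$ is a system over some $W_n$ and $x$ is an element of $S$. Call $\pair{S,\{x\}}$ and $\pair{S',\{x'\}}$ equivalent if, for some $k$, the isomorphism between the parts of $S$ and $S'$ over $W_k$ sends $x$ to $x'$. By Claim 1, this is an equivalence relation. Let $F$ be the set of its classes $[S,x]$.

Give $[S,x]$ the label of $x$. Relate two classes by $E$ if they can be written as $[S,x]$ and $[S,y]$ with $x$ related to $y$ in $S$. This satisfies (i). If $S$ is a system over $W_n$, then by Claim 1 the operation $x\mapsto[S,x]$ is a bijection from $S$ onto the part of $F$ over $W_n$, which preserves labels and preserves the relation in both directions. It raises types by two, so preimages of sets under it are sets. Therefore (ii) and (iii) for labels in $W_n$ pass from $S$ to $F$. By Claim 2, this covers all labels in $W$.

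\smallskip\noindent\emph{The labels in $W$.}
Fix a system $\pair{F,p,E}$ over $W$. After replacing each $y$ by $\pair{p(y),y}$, we may assume that $F\subseteq W\times V$ and that $p$ is the first projection. Let $F^\iota=\{\{x\}:x\in F\}$. Give $\{x\}$ the label $p(x)$, and relate $\{x\}$ to $\{y\}$ when $x\mathrel{E}y$. By Counting, the new labelling is a set. This is again a system over $W$, so Claim 1 provides an isomorphism $j\colon F\to F^\iota$.

For $y\in F$, define
\[
A(y)=E(x),\qquad\text{where } j(y)=\{x\}.
\]
Both $y$ and $E(x)$ are one type above $x$, so $A$ is a set. The correspondence between $y$ and $x$ is bijective and preserves labels. By (i)--(iii), the function $y\mapsto\pair{p(y),A(y)}$ is thus a bijection from $F$ onto the set of pairs $\pair{h,Z}$ such that $h\in W$, $Z\subseteq F$ and $p(x)\eps h$ for all $x\in Z$.

\smallskip\noindent\emph{The labels outside $W$.}
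Let $D=F\cup((H\setminus W)\times V)$, let $\pi$ be the first projection, and put $U_h=\{x\in D:\pi(x)\eps h\}$. If $h\in W$, then $U_h\subseteq F$, so these labels have been dealt with.

Let $h\in H\setminus W$. By \eqref{eq:sat} there is a least $g\in H\setminus W$ with $g\eps h$. Then $\{g\}\times V\subseteq U_h$. Hence $f_h(z)=\{g\}\times z$ defines an injective function from $V$ into its subset $\Pow(U_h)$. Let $C_h$ be the least set that includes $V\setminus\Pow(U_h)$ and is closed under $f_h$, and put
\[
A(\pair{h,z})=\begin{cases}f_h(z)&\text{if }z\in C_h,\\ z&\text{otherwise.}\end{cases}
\]
This definition is stratified, uniformly in $h$. As in the proof of the Schr\"oder--Bernstein theorem, $z\mapsto A(\pair{h,z})$ is a bijection from $V$ onto $\Pow(U_h)$. So \eqref{eq:domain} is a bijection.
\end{proof}

\subsection{$\iNF$ holds at the new node}

The main point is that forcing at $v$ can be expressed in $N$ without loss of stratification.

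\begin{proposition}\label{prop:definable}
For every stratified formula $\phi(x_1,\dots,x_k)$ there is a formula $\phi^v(x_1,\dots,x_k)$, with parameters from $N$, that is stratified apart from its numerical variables and satisfies, for all $\bar a\in D_v$,
\[
v\Vdash\phi(\bar a)\quad\text{if and only if}\quad N\vDash\phi^v(\bar a).
\]
\end{proposition}

\begin{proof}
For each formula $\psi(\bar x)$, the set $R_\psi$ of tuples of labels $\bar h$ such that $r_i\Vdash\psi(\bar h^{r_i})$ for all $i$ belongs to $N$. Write $R_\psi(\pi\bar x)$ for the statement that there are numbers $n_l$ with $\pair{x_l,n_l}\in\pi$ for each $l$ and $\bar n\in R_\psi$. Since the $n_l$ are numerical, this puts no constraint on the types of the $x_l$.

Leave $x=y$ and $\bot$ unchanged, let the translation commute with $\wedge$ and $\vee$, and put
\begin{align*}
(x\in y)^v&:=\exists Z\,(\pair{y,Z}\in A\wedge x\in Z),\\
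(\exists x\,\psi)^v&:=\exists x\in D\ \psi^v,\\
(\psi\to\chi)^v&:=(\psi^v\to\chi^v)\wedge R_{\psi\to\chi}(\pi\bar x),\\
(\forall x\,\psi)^v&:=(\forall x\in D\ \psi^v)\wedge R_{\forall x\psi}(\pi\bar x),
\end{align*}
where $\bar x$ lists the free variables of the formula being translated. In the first clause $Z$ has the type of $y$, which is one above the type of $x$. So a stratification of $\phi$ extends to $\phi^v$. The equivalence follows by induction on $\phi$. For the last two clauses we use persistence and the fact that every node strictly above $v$ lies above some $r_i$.
\end{proof}

\begin{proposition}\label{prop:ext}
The node $v$ forces Extensionality.
\end{proposition}

\begin{proof}
The nodes in $X$ force the axiom, so it is enough to consider $a,b\in D_v$ with $v\Vdash\forall x(x\in a\leftrightarrow x\in b)$. By persistence and Extensionality at each $r_i$, we get $\pi(a)=\pi(b)$. The sets $A(a)$ and $A(b)$ have the same members in $N$, so they are equal. As \eqref{eq:domain} is injective, $a=b$.
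\end{proof}

\begin{proposition}\label{prop:comp}
The node $v$ forces Comprehension.
\end{proposition}

\begin{proof}
Let $\phi(x,\bar z)$ be stratified. Again it is enough to consider parameters $\bar a\in D_v$. For each $i$, choose $h_i\in D_{r_i}$ with
\[
r_i\Vdash\forall x(x\in h_i\leftrightarrow\phi(x,\bar a^{r_i})).
\]
If $u\geq r_i,r_j$, then $h_i^u=h_j^u$ by Extensionality at $u$. So $h=(h_1,\dots,h_m)$ is a label.

By Proposition \ref{prop:definable} and Counting, $N$ has a set $Z$ whose members are the $x\in D_v$ with $v\Vdash\phi(x,\bar a)$. By persistence, $\pi(x)\eps h$ for all $x\in Z$. Hence some $y\in D_v$ has label $h$ and content $Z$. The choice of $Z$ makes $x\in y$ and $\phi(x,\bar a)$ equivalent at $v$, and the choice of $h$ does so at all nodes in $X$. Thus $v\Vdash\forall x(x\in y\leftrightarrow\phi(x,\bar a))$.
\end{proof}

We will also need to know how the local structure at $v$ is related to $N$.

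\begin{definition}
A structure $L$ is \emph{presented in $N$} if $N$ contains an infinite set $D$ and a function $A$ from $D$ onto $\Pow(D)$ such that $L$ consists of the members of $D$, with $L\vDash x\in y$ if and only if $N\vDash x\in A(y)$.
\end{definition}

For instance, $N$ is presented in itself by $V$ and the identity function.

\begin{theorem}\label{thm:node}
Let $\Gamma$ be a Kripke theory with constants $r_1,\dots,r_m$, where $m\geq1$, and let $N\vDash\NF^*$. Then some model of $\Gamma$ can be extended to a Kripke model of $\iNF$ by adding one minimal node $v$, whose strict successors are the nodes $u$ with $u\geq r_i$ for some $i$. Moreover, $v$ has a gap, and $L_v$ is presented in $N$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:ext} and \ref{prop:comp}, $\M^+$ is a model of $\iNF$. Let $h^*$ be the label whose components are the universal sets at the $r_i$. Then $g\eps h^*$ for every label $g$. So every $Z\subseteq D$ is the content of an object with label $h^*$, and $A$ is onto $\Pow(D)$. Since $h^*\eps h^*$, we have $h^*\notin W$. Therefore $D$ includes $\{h^*\}\times V$ and is infinite. The object with label $h^*$ and empty content shows that $v$ has a gap.
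\end{proof}

\subsection{An example}

\begin{example}
Let $\Gamma$ say that there is just one node. Then $\M$ is a classical model of $\NF$, the labels are its elements, and $\eps$ is its membership relation. At $v$, exactly one object $0$ has as its label the empty set of $\M$. Exactly two objects have the singleton of that set as their label: an object $1$ with content $\{0\}$, and an object $a$ with empty content. The objects that $v$ forces to be subsets of $1$ are $0$, $a$ and $1$. As $v$ forces neither $0\in a$ nor its negation, the stratified sentence $\forall x\forall y(x\in y\vee\neg\,x\in y)$ fails in $\M^+$.
\end{example}

\section{The propositional logic of $\iNF$}\label{sec:logic}

We now use Theorem \ref{thm:node} to imitate arbitrary finite Kripke models for $\IPC$. The valuation at a node will be recorded in the arithmetic of its local structure, and a stratified sentence will read it off.

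\subsection{Expressing local truth}

A structure presented in $N$ need not be extensional. It can nevertheless recover the arithmetic of $N$, by the usual interpretation of type theory in stratified comprehension without extensionality (compare \cite{Crabbe}).

\begin{proposition}\label{prop:flat}
There is a translation $\theta\mapsto\theta^\flat$ of arithmetical sentences into stratified sentences, commuting with the connectives, with the following property. If $L$ is presented in a model $N$ of $\NF$, then $L\vDash\theta^\flat$ if and only if $N\vDash\theta$.
\end{proposition}

\begin{proof}
Let $D$ and $A$ present $L$. Write $\theta$ as a sentence of simple type theory, using Frege numerals, and evaluate it in the types $D,\Pow(D),\Pow^2(D),\dots$ of $N$. Since $D$ is infinite, stratified induction shows that $n\mapsto n\cap\Pow(D)$ is an isomorphism from $\N$ onto the Frege numerals of this typed structure. So the typed sentence holds there if and only if $N\vDash\theta$.

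For standard $k$, define functions $c_k\colon D\to\Pow^k(D)$ in $N$ by $c_0(y)=y$ and $c_{k+1}(y)=c_k[A(y)]$. They are sets, because arguments and values have the same type. They are onto by induction on $k$: if $Z\subseteq\Pow^k(D)$ and $A(y)=c_k^{-1}[Z]$, then $c_{k+1}(y)=Z$.

Let $x\sim_0y$ be $x=y$, and let $x\sim_{k+1}y$ be
\[
\forall x'\in x\,\exists y'\in y\ x'\sim_ky'\ \wedge\ \forall y'\in y\,\exists x'\in x\ x'\sim_ky'.
\]
By induction on $k$, we have $L\vDash x\sim_ky$ if and only if $c_k(x)=c_k(y)$. Consequently, $L\vDash\exists x'\in y\ x'\sim_kx$ if and only if $c_k(x)\in c_{k+1}(y)$. Obtain $\theta^\flat$ from the typed sentence by using these two formulas in place of $x=y$ and $x\in y$, whenever $x$ has type $k$. The result is stratified. As the $c_k$ are onto, it holds in $L$ if and only if the typed sentence holds.
\end{proof}

Next we pass from classical truth in local structures to forcing. Take new variables $p$ and $q$, and let $P$ and $Q$ abbreviate $\exists z\,(z\in p)$ and $\exists z\,(z\in q)$, with $z$ fresh at each use. Let $\chi^q$ be the Friedman translation \cite{Friedman78} of $\chi$, in which every atomic subformula $\alpha$, including $\bot$, is replaced by $\alpha\vee Q$. For a sentence $\chi$, put
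\[
\Loc(\chi):=\forall q\,\bigl(\forall p\,(P\vee(P\to Q))\to\chi^q\bigr).
\]
The antecedent is the familiar definition of the Kuznetsov--Muravitsky modality. If $\chi$ is stratified, then so is $\Loc(\chi)$.

\begin{proposition}\label{prop:loc}
In a Kripke model in which every node has a gap, $w\Vdash\Loc(\chi)$ if and only if $L_u\vDash\chi$ for all $u\geq w$.
\end{proposition}

\begin{proof}
Let $u$ be a node and $q\in D_u$. We make three observations.

(a) \emph{$u\Vdash\forall p\,(P\vee(P\to Q))$ if and only if every $u'>u$ forces $Q$.} From left to right, take for $p$ a witness to the gap at $u$. Then $u\nVdash P$, so $u\Vdash P\to Q$, and every $u'>u$ forces $P$. From right to left, let $u'\geq u$ and $p\in D_{u'}$ with $u'\nVdash P$. Any node above $u'$ that forces $P$ lies strictly above $u$, and so it forces $Q$.

(b) \emph{If $u\Vdash Q$, then $u\Vdash\psi^q(\bar a)$ for all $\psi$ and $\bar a\in D_u$.} This is an immediate induction on $\psi$.

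(c) \emph{If $u\nVdash Q$ and every $u'>u$ forces $Q$, then $u\Vdash\psi^q(\bar a)$ if and only if $L_u\vDash\psi(\bar a)$.} This is also an induction on $\psi$. In the cases for $\to$ and $\forall$, the requirements at the nodes $u'>u$ hold by (b), so only the requirement at $u$ remains.

Now suppose that $w\Vdash\Loc(\chi)$ and $u\geq w$. Let $q$ witness the gap at $u$. Then $u\Vdash\chi^q$ by (a), and $L_u\vDash\chi$ by (c). Conversely, suppose that $L_u\vDash\chi$ for all $u\geq w$. Let $u\geq w$ and $q\in D_u$ be such that $u$ forces the antecedent. By (a), either (b) or (c) applies, and in both cases $u\Vdash\chi^q$.
\end{proof}

\subsection{Faithful models}

We can prescribe an arithmetical sentence independently at each node of a finite frame.

\begin{proposition}\label{prop:realise}
Let $(K,\leq)$ be a finite partial order. For each $u\in K$, let $\rho_u$ be an arithmetical sentence consistent with $\NF^*$. Then there is a Kripke model of $\iNF$ on $(K,\leq)$ in which every node $u$ has a gap and satisfies $L_u\vDash\rho_u^\flat$.
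\end{proposition}

\begin{proof}
We use induction on the size of $K$; for the empty order there is nothing to prove. Let $v$ be minimal in $K$, put $K'=K\setminus\{v\}$, and choose a model $N$ of $\NF^*+\rho_v$.

Suppose first that $v$ is also maximal. Take a model on $K'$ from the induction hypothesis, and add $v$ as an isolated node with $L_v=N$. This node forces $\iNF$. The empty set witnesses a gap, and $L_v\vDash\rho_v^\flat$ by Proposition \ref{prop:flat}.

Otherwise, take a constant for each node of $K'$. Finitely many sentences express that these are exactly the nodes, that they are ordered as in $K'$, that each of them has a gap, and that $L_u\vDash\rho_u^\flat$ for $u\in K'$. By the induction hypothesis, these sentences give a Kripke theory $\Gamma$. Apply Theorem \ref{thm:node} to $\Gamma$ and $N$, where $r_1,\dots,r_m$ are the strict successors of $v$ in $K$. The resulting model is based on $K$. Its new node has a gap, and it satisfies $L_v\vDash\rho_v^\flat$ by Proposition \ref{prop:flat}.
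\end{proof}

With the sentences $\theta_i$ of Proposition \ref{prop:indep}, define the substitution $\sigma$ by
\[
\sigma(p_i)=\Loc(\theta_i^\flat).
\]
Its values are stratified sentences. The next theorem provides models that are faithful to a given valuation, in the spirit of \cite{Passmann}.

\begin{theorem}\label{thm:faithful}
Let $(K,\leq,\nu)$ be a finite Kripke model for $\IPC$, and let $n$ be a natural number. There is a Kripke model of $\iNF$ on $(K,\leq)$ such that, for every node $w$ and every formula $\phi$ in $p_0,\dots,p_{n-1}$, the node $w$ forces $\phi^\sigma$ if and only if it forces $\phi$ under $\nu$.
\end{theorem}

\begin{proof}
For $u\in K$, let $\rho_u$ be the conjunction, over $i<n$, of $\theta_i$ if $u\in\nu(p_i)$ and of $\neg\theta_i$ otherwise. Each $\rho_u$ is consistent with $\NF^*$. In the model given by Proposition \ref{prop:realise}, we have $L_u\vDash\theta_i^\flat$ if and only if $u\in\nu(p_i)$, for $i<n$.

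By Proposition \ref{prop:loc}, $w\Vdash\sigma(p_i)$ if and only if every $u\geq w$ belongs to $\nu(p_i)$. Since $\nu(p_i)$ is upward closed, this says that $w\in\nu(p_i)$. The statement extends to all $\phi$, because the clauses for the connectives are the same in both models.
\end{proof}

\subsection{The de Jongh property for $\iNF$}

\begin{theorem}\label{thm:dejongh}
Let $\J$ be an intermediate logic with the finite model property. For every propositional formula $\phi$, we have $\iNF(\J)\vdash\phi^\sigma$ if and only if $\J\vdash\phi$. In particular, $\iNF$ has the de Jongh property with respect to $\J$.
\end{theorem}

\begin{proof}
If $\J\vdash\phi$, then every instance of $\phi$ by sentences is an axiom of $\iNF(\J)$.

Suppose that $\J\nvdash\phi$. Choose a finite frame $K$ that validates $\J$, and a valuation on $K$ that refutes $\phi$. By Theorem \ref{thm:faithful}, some Kripke model of $\iNF$ on $K$ refutes $\phi^\sigma$. In this model, a formula with parameters from $D_u$ determines an upward closed set of nodes above $u$. Since $K$ validates $\J$, the model therefore forces the universal closure of every instance of a theorem of $\J$. So it is a model of $\iNF(\J)$, and $\iNF(\J)\nvdash\phi^\sigma$.
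\end{proof}

\begin{corollary}\label{cor:ipc}
For every propositional formula $\phi$, we have $\iNF\vdash\phi^\sigma$ if and only if $\IPC\vdash\phi$. Thus the propositional logic of $\iNF$ is $\IPC$, and the stratified sentences $\sigma(p_i)$ freely generate a Heyting subalgebra of the Lindenbaum algebra of $\iNF$. \qed
\end{corollary}

\subsection{The admissible rules of $\iNF$}

The following argument is the standard one for theories whose models admit a new root (see \cite{Visser,Iemhoff,IP}). Theorem \ref{thm:node} does not extend every Kripke model. It is enough, however, that it extends some model of each Kripke theory.

\begin{proposition}\label{prop:visser}
Visser's rules are admissible in $\iNF$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta_1,\dots,\beta_m$ be sentences with $\iNF\nvdash\alpha\to\beta_j$ for each $j$. By completeness, each $j$ has a model of $\iNF$ with a node $r_j$ that forces $\alpha$ but not $\beta_j$. The disjoint union of these models shows that these finitely many conditions give a Kripke theory. By Theorem \ref{thm:node}, there is a model of $\iNF$ with a node $v$ such that
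\begin{equation}\label{eq:root}
\text{every $u>v$ forces $\alpha$, and $v$ forces none of the $\beta_j$.}
\end{equation}
Taking $\alpha=\top$ and $m=2$, we see that a disjunction of two unprovable sentences is unprovable.

Now consider an instance of $\mathrm{V}_n$ by sentences whose conclusion is unprovable. Then $\chi$ is unprovable, and so is $\alpha\to\phi_j$ for each $j\leq n+2$. Apply \eqref{eq:root} with $\beta_j=\phi_j$. For $i\leq n$, the node $v$ does not force $\phi_i$, and all later nodes force $\phi_i\to\psi_i$. Hence $v\Vdash\alpha$. But $v\nVdash\phi_{n+1}\vee\phi_{n+2}$. So both disjuncts of the premise are unprovable, and therefore the premise is unprovable as well.
\end{proof}

\begin{theorem}\label{thm:rules}
A propositional rule is admissible in $\iNF$ if and only if it is admissible in $\IPC$. The same holds if admissibility in $\iNF$ is tested with stratified sentences only.
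\end{theorem}

\begin{proof}
Let $\phi/\psi$ be admissible in $\IPC$, and suppose that $\iNF\vdash\phi^\tau$. Apply $\tau$ to a derivation of $\psi$ from $\phi$ as in Theorem \ref{thm:iemhoff}. By Proposition \ref{prop:visser}, every line becomes a theorem of $\iNF$. So $\iNF\vdash\psi^\tau$.

Conversely, suppose that $\phi/\psi$ is not admissible in $\IPC$. Then there is a propositional substitution $s$ with $\IPC\vdash\phi^s$ and $\IPC\nvdash\psi^s$. Put $\tau(p_i)=s(p_i)^\sigma$; these are stratified sentences. By Corollary \ref{cor:ipc}, $\iNF\vdash\phi^\tau$ and $\iNF\nvdash\psi^\tau$.
\end{proof}

\section{Conclusions}\label{sec:concl}

At the propositional level, the axioms of $\NF$ leave intuitionistic logic unchanged, both in its theorems and in its admissible rules. For predicate logic and stratified substitutions this is no longer so, as is also the case for $\IZF$ by Friedman and \v{S}\v{c}edrov \cite{FS}. Consider
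\[
\forall x\forall y\exists z\,\bigl((\neg\alpha\to(B(x)\to B(z)))\wedge(\neg\neg\alpha\to(B(y)\to B(z)))\bigr).
\]
For stratified $\alpha$, the theory $\iNF$ proves this by taking
\[
z=\{t:(\neg\alpha\wedge t\in x)\vee(\neg\neg\alpha\wedge t\in y)\}.
\]
The scheme is not intuitionistically valid. To refute it, take a root with two end-nodes and constant domain $\{a,b\}$, where $\alpha$ and $B(b)$ hold only at the first end-node, and $B(a)$ holds only at the second. This argument is not available when the quantifiers are relativised.

\begin{question}
Is the predicate logic of $\iNF$, with quantifiers relativised to an arbitrary inhabited definable class, exactly intuitionistic predicate logic?
\end{question}

Our construction adds one node at a time, and it does not produce models on an arbitrary prescribed infinite frame. This also leaves the following problem open.

\begin{question}
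Does $\iNF$ have the de Jongh property with respect to every Kripke-complete intermediate logic?
\end{question}

\end{document}
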